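\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\p}{\partial}

\begin{document}
\title{Noncommutative four-dimensional spaces of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum (anti) de Sitter kinematics of Gromov and Kuratov are spheres in one
particular quantum five-space. Here the spheres in all quadratic deformations of
five-space are classified in the leading order, with no quantum group assumed. The
quadratic Poisson brackets with a nondegenerate quadratic Casimir function form exactly
nine irreducible components, of dimensions $17,15,12,12,11,10,10,9,9$, and normal forms
are given for all brackets. Those of rank four form one family on the Euclidean sphere,
three on de Sitter space and six on anti de Sitter space. The three de Sitter families
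are quantized in closed form. One of them extends both series of Gromov and Kuratov, with
their Newton, Minkowski and Galilei limits, to three independent constants.
\end{abstract}

\section{Introduction}

Before a model of space-time is chosen for a physical theory, it is desirable to know the
full list of candidates. For commutative kinematics such a list was given in \cite{BL}.
Its curved relativistic members are spheres in a five-dimensional vector space.

Gromov and Kuratov \cite{GK} replaced this vector space by the FRT quantum Euclidean space
\cite{FRT}. They obtained two series of noncommutative kinematics, one with a fundamental
length and one with a fundamental time. Further contractions of the same algebra were found
in \cite{G10}. Later models include the $\kappa$-(anti) de Sitter space-time \cite{B19},
its nonrelativistic limits \cite{B20}, and the space-times with a quantum Lorentz subgroup
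\cite{B21}. All these constructions start from a quantum group.

Classifications that make no such choice are known one dimension lower. They concern
noncommutative three-spheres \cite{CDV}, deformations of ${\mathbb P}^3$ \cite{Pym} and
Poisson structures on Fano threefolds of Picard rank one \cite{LPT}. In dimension four,
forty components of the space of Poisson structures on ${\mathbb P}^4$ were found in
\cite{MPS}, but the question of completeness was left open there.

The aim of this paper is to give the complete list for four-dimensional spheres. The
problem is first reduced to one equation for a two-form. This equation is then solved for
each conjugacy class of the modular vector field, an approach that goes back to
\cite{DH,LX}. When this field vanishes we use a theorem of \cite{LPT}. Finally, real forms
are selected and interpreted as kinematics. Some of the individual brackets are well known,
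and others may lie in the components of \cite{MPS}. The new results are the completeness of
the list and its division into components.

\section{Commutative kinematics}

Let $Q$ be a nondegenerate quadratic form in five variables. In the Cayley--Klein notation
\[
Q=\xi_1^2+j_1^2\xi_2^2+j_1^2j_2^2(\xi_3^2+\xi_4^2+\xi_5^2),
\]
the sphere $Q=1$ is de Sitter space for $j_1=j_2=i$ and anti de Sitter space for $j_1=1$,
$j_2=i$. The flat and nonrelativistic limits are $j_1\to0$ and $j_2\to0$. Until Section 4
we work over $\C$.

By a \emph{quantum five-space} we mean a graded $\C[[\hbar]]$-algebra with five generators
of degree one, which is commutative modulo $\hbar$, has the ordered monomials as a basis,
and has a central quadratic element $\hat Q=Q+O(\hbar)$. Its quotient by $\hat Q=1$ is a
\emph{quantum constant curvature space}. The first nonvanishing order of the commutator is
a quadratic Poisson bracket with $\{Q,\cdot\}=0$. We call it the \emph{leading bracket}.

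Fix a constant volume form $\Omega$. Wedge signs between differentials are often omitted,
and $\ell$ always denotes a linear function. By de Rham's division lemma, a polynomial form
of degree less than five that is annihilated by $dQ\wedge$ is divisible by $dQ$. Hence the
skew quadratic brackets with $\{Q,\cdot\}=0$ are exactly
\begin{equation}\label{br}
\{F,G\}\,\Omega=dF\wedge dG\wedge dQ\wedge\beta ,
\end{equation}
where $\beta$ is a two-form with linear coefficients, defined modulo the forms
$dQ\wedge d\ell$. We write $\equiv$ for equality modulo $dQ$. The classes of $\beta$ form a
space of dimension 45. Define a cubic $f$ and a linear vector field $Z$ by
\begin{equation}\label{fZ}
f\,\Omega=\tfrac12\,dQ\wedge\beta\wedge\beta,\qquad \iota_Z\Omega=-dQ\wedge d\beta .
\end{equation}
The bracket has rank four exactly where $f\ne0$. The field $Z$ is the modular field. It
lies in $so(5)$ and it determines the constant form $d\beta$.

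On a level set of $Q$ put $\Omega=dQ\wedge\Omega'$, so that $\beta^2=2f\Omega'$ and
$d\beta=\iota_Z\Omega'$. Where $f\ne0$, the bracket is inverse to $\omega=\beta/f$, and
$f^2d\omega=(\iota_Z\beta-df)\wedge\beta$. So the Jacobiator is, up to a constant, the
trivector dual to $\iota_Z\beta-df$. This identity is polynomial in the first jet of
$\beta$, and therefore also holds where $f=0$. Thus the Jacobi identity is the equation
\begin{equation}\label{jac}
\iota_Z\beta\equiv df .
\end{equation}
It implies $L_Z\beta\equiv0$. Choosing $\beta$ in an $SO(5)$-invariant complement to the
forms $dQ\wedge d\ell$, we may assume that $L_Z\beta=0$.

The following special case will be used repeatedly. Suppose that in local coordinates
$(Q,y_1,y_2,y_3,\tau)$ we have
\[
\Omega=dQ\wedge\nu\wedge d\tau,\qquad \nu=dy_1dy_2dy_3,\qquad
\beta\equiv\iota_Y\nu+\alpha\wedge d\tau ,
\]
where $Y$ is a vector field and $\alpha$ is a one-form in $y$, with $Q$ as a parameter.
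A constant factor in $\Omega$ is immaterial. Put $\delta=\operatorname{div}Y$ and
$\iota_X\nu=d\alpha$. Then
\begin{equation}\label{ch1}
f=\alpha(Y),\quad Z=X-\delta\p_\tau,\quad \{G,\tau\}=YG,\quad
\{G,G'\}\nu=dG\,dG'\wedge\alpha
\end{equation}
for functions $G,G'$ of $y$. Since
$\iota_Z\beta=\delta\alpha-\iota_Yd\alpha+\alpha(X)d\tau$, equation (\ref{jac}) becomes
\begin{equation}\label{ch2}
\alpha\wedge d\alpha=0,\qquad L_Y\alpha=\delta\alpha .
\end{equation}
If $\alpha=dF$ with $F$ homogeneous of degree three and $\delta$ is constant, this means
$YF=\delta F$.

\section{Quantum constant curvature spaces}

In the following list $y_1,y_2,y_3$ are independent linear functions, $Y$ is a linear
vector field in them, $\delta=\tr Y$, and $E_y$ is their Euler field. The letter $q$
denotes a nondegenerate ternary quadratic form. Each family consists of all the brackets
that take the stated form in some linear coordinates.

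\begin{itemize}
\item[${\cal J}$:] $\beta=d\ell\wedge dQ'$, where $Q'$ is any quadratic form.
\item[${\cal L}$:] $\beta=\iota_Y\nu$, where $Y$ is arbitrary.
\item[${\cal N}_{1,2}$:] $Q=nt+q(y_2,y_3,s)$ with $n=y_1$, and
\[
\beta=\iota_Y\nu+d(n^2\ell)\wedge d(s/n),\qquad Y(n^2\ell)=\delta\,n^2\ell .
\]
Here $\ell=\ell(y)\neq0$ is not proportional to $n$ in ${\cal N}_1$ and is proportional to
$n$ in ${\cal N}_2$.
\item[${\cal T}$:] $Q=uu'+q(y)$ and $\beta=\iota_Y\nu+\ell\,du\,du'$, where
$\ell=\ell(y)\ne0$, $Y=aE_y+X$, $X\in so(q)$ and $X\ell=0$.
\item[${\cal E}_{1,2}$:] $Q=uu'+vv'+w^2$ and $\beta=\beta_0+g\,u\,du\,dv'$, where
\begin{equation}\label{tor}
\begin{split}
\beta_0={}&-w(A\,du\,du'+C\,dv\,dv')+\theta\,dw\wedge d(uu')\\
&+\tfrac12dw\wedge\bigl(B(u'du-u\,du')+D(v'dv-v\,dv')\bigr).
\end{split}
\end{equation}
Here $(A,B,C,D,\theta)$ equals $c(2,-4,3,0,1)$ in ${\cal E}_1$ and $c(6,0,1,-2,2)$ in
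${\cal E}_2$, with $cg\ne0$.
\item[${\cal R}_{1,2}$:] $Q=2x_0x_4-2x_1x_3+x_2^2$ and $\beta=p\beta'+r\beta''$, where
$p=r\ne0$ in ${\cal R}_1$ and $2p=3r\neq0$ in ${\cal R}_2$. With
$[i|jk]=x_i\,dx_j\,dx_k$,
\begin{align*}
\beta'&=[0|14]-[0|23]-[1|04]+[2|03]-[3|02]+[4|01],\\
\beta''&=-[0|23]+[1|13]-[2|03]-[2|12]+2[3|02]-2[4|01].
\end{align*}
\end{itemize}
The invariants of a general member are as follows, with $f$ given up to a factor.
\begin{center}
\begin{tabular}{cccl}
family & dimension & $f$ & $Z$\\ \hline
${\cal J}$ & 17 & $0$ & zero\\
${\cal L}$ & 15 & $0$ & rank two\\
${\cal N}_1$ & 12 & $n^2\ell$ & nilpotent of rank two\\
${\cal N}_2$ & 12 & $n^3$ & nilpotent of rank two\\
${\cal T}$ & 11 & $\ell q$ & regular semisimple\\
${\cal E}_1$ & 10 & $4cw(uu'+w^2)+gu^2v'$ & eigenvalues $0,\pm3c,\pm6c$\\
${\cal E}_2$ & 10 & $4cw(vv'+w^2)+gu^2v'$ & eigenvalues $0,\pm3c,\pm6c$\\
${\cal R}_1$ & 9 & $0$ & regular nilpotent\\
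${\cal R}_2$ & 9 & $x_0Q$ & regular nilpotent
\end{tabular}
\end{center}

\medskip\noindent{\bf Theorem.} {\it
{\rm(i)} A quadratic bracket with $\{Q,\cdot\}=0$ satisfies the Jacobi identity if and only
if it belongs to one of these nine families.

{\rm(ii)} The closures of the nine families are distinct and are exactly the irreducible
components of the variety of such Poisson brackets. Their dimensions are those in the table.

{\rm(iii)} The nonzero members of the families are exactly the leading brackets of quantum
constant curvature spaces.}

\medskip
Part (iii) follows from (i) and Kontsevich's theorem \cite{K}. His star product commutes
with linear changes of variables, so for a quadratic bracket it preserves degrees. The
tangent map of his formality morphism sends the Casimir function $Q$ to a central element
$Q+O(\hbar)$, which is quadratic for the same reason.

The families ${\cal J}$ and ${\cal L}$ satisfy (\ref{jac}) because both sides vanish. For
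${\cal N}_{1,2}$ this follows from (\ref{ch2}) with $\tau=s/n$. The other families are
obtained below as solutions.

\subsection{Non-nilpotent modular field}

Suppose that the semisimple part $Z_s$ of $Z$ is nonzero. It also preserves $\beta$. Write
$Q=uu'+vv'+w^2$ and $Z_s=k_1\p_\varphi+k_2\p_\psi$, where
$\p_\varphi=u\p_u-u'\p_{u'}$ and $\p_\psi=v\p_v-v'\p_{v'}$. Up to signs and permutation,
the nonzero weights of linear two-forms are $(1,0)$, $(2,0)$, $(1,1)$ and $(2,1)$. So either
$\beta$ is invariant under the whole torus, or, up to the Weyl group, $(k_1,k_2)$ is
proportional to $(1,0)$, $(1,1)$ or $(1,2)$.

\paragraph{The case $(1,0)$.} Put $U=uu'$, $Q=U+q(y)$ and $d\varphi=(u'du-u\,du')/2U$. Any
$\p_\varphi$-invariant form can be written as
\[
\beta\equiv\iota_Y\nu+\alpha\wedge d\varphi,\qquad \alpha=\ell_1dU+U\,d\ell_2 .
\]
If $\alpha=0$ we are in ${\cal L}$. Otherwise the first equation in (\ref{ch2}) gives
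$d\ell_1d\ell_2dq=0$, so $\ell_1=A\ell$ and $\ell_2=B\ell$ with $\ell\ne0$. Since $Q$ is a
free parameter, the second equation splits into
\[
B(Y\ell-\delta\ell)=0,\qquad
A\ell\,d(Yq)+B(Yq)\,d\ell=A(\delta\ell-Y\ell)\,dq .
\]

Let $B=0$. Then $\ell$ divides $\delta\ell-Y\ell$, so $Y\ell=a\ell$ and $Yq=(\delta-a)q$.
Hence $Y$ is a multiple of $E_y$ plus a rotation. Taking the trace gives $\delta=3a$, so
$Y=aE_y+X$ with $X\ell=0$. These solutions are exactly the family ${\cal T}$.

Let $B\ne0$. Then $Y\ell=\delta\ell$ and $Yq=2c\ell^2$ for a constant $c$. Therefore
$Y=c\,\ell\,\ell^\sharp+X$ with $X\in so(q)$ and $X\ell=0$, where $\ell^\sharp$ is the
vector dual to $\ell$. Also $\delta=c(\ell,\ell)$. If $\ell$ were null, then by (\ref{ch1})
$Z$ would be a null rotation, which is excluded. So $\ell$ is not null, and $\beta$ is also
invariant under the rotation about $\ell$. It is thus invariant under a maximal torus, and
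such forms are covered by the next case.

\paragraph{The case $(1,1)$.} Let ${\bf u}=(u,v)^t$, ${\bf u}'=(u',v')^t$ and
$\Omega=-dw\,du\,du'\,dv\,dv'$. The invariant forms are
\[
\beta=-w\,d{\bf u}^tP\,d{\bf u}'+dw\wedge(d{\bf u}^tR\,{\bf u}'+{\bf u}^tS\,d{\bf u}')
\]
with $2\times2$ matrices $P,R,S$. Put $G=R-S$ and $N=G-P$, and let $M^*=\tr M-M$ denote the
adjugate of a matrix $M$. Then (\ref{fZ}) gives
\begin{gather*}
Z{\bf u}^t={\bf u}^tN^*,\qquad Z{\bf u}'=-N^*{\bf u}',\\
f=w\,{\bf u}^tK{\bf u}'-2w^3\det P,\qquad K=P^*R-SP^* .
\end{gather*}
By invariance, (\ref{jac}) says that $df-\iota_Z\beta$ is a constant multiple of $w\,dQ$.
That is,
\[
K+N^*P=K+PN^*=-3\det P,\qquad K+N^*R-SN^*=0 .
\]
These equations are equivalent to
\[
[P,G]=0,\qquad [G,S]=\det G,\qquad [P,S]=\tr(P^*G)+2\det P .
\]
Taking traces, we see that $P,G,S$ commute and that
\begin{equation}\label{det}
\det G=0,\qquad \tr(P^*G)+2\det P=0 .
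\end{equation}

If the three matrices cannot be diagonalized together, each is a scalar plus a multiple of
one nilpotent matrix. Then (\ref{det}) makes $G$, $P$ and hence $Z$ nilpotent, which is
excluded. So we may take $P={\rm diag}(A,C)$, $G={\rm diag}(B,D)$ and $S$ diagonal. Then
$\beta\equiv\beta_0$ as in (\ref{tor}), with
\begin{equation}\label{BD}
BD=0,\qquad BC+AD+2AC=0 .
\end{equation}
Exchanging the two planes if necessary, we have $B=0$. By the case $(1,0)$ with $B=0$, the
bracket lies in ${\cal L}$ or ${\cal T}$.

\paragraph{The case $(1,2)$.} Now $\beta\equiv\beta_0+g\,u\,du\,dv'+g'u'du'dv$. The two
added terms are closed, so
\[
Z=(D-C)\p_\varphi+(B-A)\p_\psi=k(\p_\varphi+2\p_\psi),\qquad k\ne0 .
\]
They add $k\,d(gu^2v'-g'u'^2v)$ to $\iota_Z\beta$, and
\begin{align*}
f={}&w\bigl((BC-2gg')uu'+AD\,vv'-2ACw^2\bigr)\\
&+g\Bigl(\frac{B+D}2-\theta\Bigr)u^2v'-g'\Bigl(\frac{B+D}2+\theta\Bigr)u'^2v .
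\end{align*}
The coefficients of $uu'dw$ and $vv'dw$ in $df-\iota_Z\beta$ are $BD-2gg'$ and $BD$. Both
must vanish, so $gg'=0$. The case $g=g'=0$ has been treated. Using the exchange
$u\leftrightarrow u'$, $v\leftrightarrow v'$, we may assume $g\neq0=g'$. Then (\ref{jac})
consists of (\ref{BD}) and $\theta=(B+D)/2-k$. Put $k=-3c$ and use $D-C=k$, $B-A=2k$. The
solution with $D=0$ is ${\cal E}_1$, and the solution with $B=0$ is ${\cal E}_2$.

\subsection{Nilpotent modular field}\label{nil}

Let $Z_0\ne0$ be a nilpotent element of $so(5)$. Its Jordan type is $(3,1,1)$, $(2,2,1)$ or
$(5)$. For later use, we begin each case by assuming only that $L_{Z_0}\beta=0$ and that
$Z$ is a multiple of $Z_0$, possibly zero.

\paragraph{Types $(3,1,1)$ and $(2,2,1)$.} We can take $Z_0=Q_t\p_s-Q_s\p_t$, where $Q_s$
and $Q_t$ are partial derivatives and, respectively,
\[
Q=nt+s^2+y_2^2+y_3^2,\ \ y_1=n,\qquad\mbox{or}\qquad Q=nt+ms+w^2,\ \ y=(n,m,w).
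\]
Then $d\beta\in\C\nu$, so $\iota_{Z_0}\beta=dF$ for a cubic $F$. Write
\[
\beta=\lambda\,ds\,dt+ds\wedge\alpha_s+dt\wedge\alpha_t+\beta_y ,
\]
where $\alpha_s,\alpha_t,\beta_y$ contain only the differentials $dy_i$. Then
\begin{equation}\label{dF}
dF=\lambda(Q_sds+Q_tdt)+Q_t\alpha_s-Q_s\alpha_t .
\end{equation}
Equality of mixed derivatives gives $\lambda=\lambda(y)$, so $F-\lambda Q$ depends only on
$y$. Equation (\ref{dF}) also shows that $F\in(Q_s,Q_t)^2$. Hence $\lambda=kn$. In the
second type this is achieved by a linear change of $n,m$, which extends to a rotation.

Now compare the coefficients of $dn$ in (\ref{dF}). The $dn$-component of $\alpha_s$
contains $2kt$. That of $\alpha_t$ contains $-ks/2$ or $-ks$, according to the type. So
$d\beta$ contains $dn\,ds\,dt$ with coefficient $-3k/2$ or $-2k$, and $k=0$. Thus
$F=F(y)$. It is divisible by $n^2$ in the first type, and lies in $(n,m)^2$ in the second.

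If $F=0$, then $\alpha_s=Q_sd\ell$ and $\alpha_t=Q_td\ell$. The form $\beta-dQ\wedge d\ell$
then contains only the $dy_i$. Its coefficients do not depend on $s,t$, because
$d\beta\in\C\nu$. Hence
\begin{equation}\label{F0}
F=0\quad\Longrightarrow\quad\beta\equiv\iota_Y\nu .
\end{equation}
If $F=n^2\ell\ne0$, we apply (\ref{F0}) to $\beta+dF\wedge d(s/n)$. By (\ref{ch2}), the
solutions of (\ref{jac}) with such $F$ belong to ${\cal N}_1$ or ${\cal N}_2$.

It remains to prove that $F=n^2\ell$ for a solution of the second type with $Z\neq0$. By
(\ref{jac}), $f$ is then a multiple of $F$, since an odd polynomial that is constant on the
spheres is zero. Take any one-forms $\alpha_s,\alpha_t$ with linear coefficients in $y$
such that $n\alpha_s-m\alpha_t=dF$. By (\ref{F0}),
$\beta\equiv d(s\alpha_s+t\alpha_t)+\iota_Y\nu$, and
\[
f\Omega=-ds\,dt\wedge\bigl[(t\,dn+s\,dm+2w\,dw)\wedge\alpha_s\wedge\alpha_t
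+dF\wedge(s\,d\alpha_s+t\,d\alpha_t+\iota_Y\nu)\bigr].
\]
Consequently
\begin{equation}\label{two}
dn\wedge\alpha_s\wedge\alpha_t+dF\wedge d\alpha_t=0,\qquad
2w\,dw\wedge\alpha_s\wedge\alpha_t+(YF)\nu\in\C F\nu .
\end{equation}
Write $F=w\,b(n,m)+a(n,m)$. Up to a linear change of $n,m$ there are three possibilities.
\begin{itemize}
\item $b=nm$. For the term $nmw$ take $\alpha_s=w\,dm+m\,dw$ and $\alpha_t=-w\,dn$, and for
$a$ take forms in $n,m$ alone. The part of the first expression in (\ref{two}) that has a
factor $w$ equals $-nw\nu$. This is impossible.
\item $b=n^2$. Then $F=n^2\ell+m^2\ell'$, where $\ell$ contains $w$ and $\ell'=c_1n+c_2m$.
Take $\alpha_s=2\ell\,dn+n\,d\ell$ and $\alpha_t=-2\ell'dm-m\,d\ell'$. The first equation in
(\ref{two}) becomes $n(c_1n+3c_2m)=0$, so $F=n^2\ell$.
\item $b=0$. If $a$ has no multiple factor, we may take $F=n^3+m^3$, $\alpha_s=3n\,dn$ and
$\alpha_t=-3m\,dm$. The second expression in (\ref{two}) then contains $-18wnm\,\nu$, which
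$YF$ cannot cancel. So $a$ has a multiple factor, and we may take it to be $n$.
\end{itemize}

\paragraph{Type $(5)$.} Take $Q=2x_0x_4-2x_1x_3+x_2^2$, with $Z_0x_i=x_{i-1}$ and
$Z_0x_0=0$. Let $V_k$ be the irreducible $sl_2$-module of highest weight $k$. Under the
principal $sl_2$ the linear two-forms make up $V_4\otimes(V_6\oplus V_2)$, which has eight
summands. So the $Z_0$-invariant forms have a basis of eight elements. It consists of
$dx_0\wedge dQ$, $[0|03]-[0|12]$, $\beta'$, $\beta''$ and the closed forms
\begin{gather*}
\beta_1=[0|01],\qquad \beta_2=[0|02]-[1|01],\qquad
\beta_3=3[0|03]-2[0|12]-[1|02]+[2|01],\\
\beta_4=[0|13]-[1|03]-[1|12]+2[2|02]-2[3|01].
\end{gather*}
The second basis element has modular field proportional to $Z_0^3$, so it does not occur.
Thus $\beta\equiv p\beta'+r\beta''+\sum c_i\beta_i$.

Introduce coordinates by $x=e^{\tau Z_0}(n,0,a,b,c)$, so that $Q=2nc+a^2$ and
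$\nu=dn\,da\,db$. An invariant form is determined by its value at $\tau=0$, where
$dx=(dn,\ n\,d\tau,\ da,\ db+a\,d\tau,\ dc+b\,d\tau)$. Substitution gives
$\beta\equiv\iota_Y\nu+dF\wedge d\tau$ with
\begin{align*}
F&=(p-r)Qn-c_4n^2b+2c_3n^2a+\tfrac13c_1n^3,\\
Y&=-(p+r)n\p_n+\bigl((r-p)a-3c_3n\bigr)\p_a+\bigl((2r-p)b+2c_4a+c_2n\bigr)\p_b ,
\end{align*}
and $\delta=2r-3p$. The Jacobi identity $YF=\delta F$ reads
\begin{equation}\label{reg}
\begin{split}
(p-r)(2p-3r)Qn&+2rc_4n^2b-(6rc_3+2c_4^2)n^2a\\
&-(\tfrac53rc_1+6c_3^2+c_2c_4)n^3=0 .
\end{split}
\end{equation}
If $Z\neq0$, that is $\delta\ne0$, then $p=r\ne0$ or $2p=3r\ne0$. It follows that
$c_4=c_3=c_1=0$. The rotation $Z_0^3=n\p_b$ satisfies $[n\p_b,Y]=3rn\p_b$, so its flow
removes $c_2$. We obtain ${\cal R}_1$ and ${\cal R}_2$.

\subsection{Vanishing modular field}

Here we use the theorem of Loray, Pereira and Touzet (\cite{LPT}, Theorem 9.1, together with
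their classification of foliations on the quadric). \emph{The Poisson structures on the
smooth quadric $Q^3\subset{\mathbb P}^4$, or equivalently the integrable sections of
$\Omega^1_{Q^3}(3)$, form three irreducible components. They are the closures of the sets of
{\rm(a)} the forms $\ell\,dQ'-2Q'd\ell$; {\rm(b)} the forms
$\ell_1\ell_2\ell_3\sum\lambda_id\ell_i/\ell_i$ with $\sum\lambda_i=0$; {\rm(c)} the
bivectors $h\wedge e_+$, where $h,e_+$ span a Borel subalgebra of a principal $sl_2$ and
$e_+$ is nilpotent.}

Let $Z=0$. Then $d\beta=0$, and $f=0$ by (\ref{jac}). Let $E$ be the Euler field of $\C^5$,
and let $\gamma$ be the restriction of $\iota_E\beta$ to $Q^3$. Contracting
$dQ\wedge\beta^2=0$ with $E$ shows that $\gamma$ is integrable. The map $\iota_E$ identifies
closed linear two-forms with $H^0(\Omega^1_{{\mathbb P}^4}(3))$. By the conormal sequence,
restriction to $Q^3$ has a five-dimensional kernel, which corresponds to the forms
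$dQ\wedge d\ell$. So $\gamma$ determines the class of $\beta$.

The sets (a) and (b) are contained in the images of ${\cal J}$ and of the part $\delta=0$ of
${\cal L}$. Each of these two families is closed, being the image of a vector bundle over a
projective variety under a map that is linear and injective on fibres. For ${\cal L}$ the
base is the Grassmannian, and injectivity follows from $dQ\wedge\nu\ne0$. For ${\cal J}$ the
base is ${\mathbb P}^4$, and we must check that $dQ\,d\ell\,dQ'=0$ implies
$Q'\in\langle Q,\ell^2\rangle$. Restriction to $\ell=0$ gives $Q'=cQ+\ell\ell'$, and then
$d\ell\,d\ell'=0$, as required. So in the first two components $\beta$ belongs to
${\cal J}$ or ${\cal L}$.

In the third component there is a nilpotent $Z_0\neq0$ with $L_{Z_0}\gamma=0$ and
$\iota_{Z_0}\gamma=0$. Indeed, $Z_0=e_+$ serves in (c), and the condition is closed because
the projectivized nilpotent cone is compact. We may therefore apply Section \ref{nil} to
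$\beta$, and the condition $\iota_{Z_0}\gamma=0$ says that $Q$ divides $F$.

If $Z_0$ has rank two, then $F=F(y)$ must vanish, and $\beta\in{\cal L}$ by (\ref{F0}). If
$Z_0$ is regular, then $c_1=c_3=c_4=0$, because $n^3$, $n^2a$ and $n^2b$ are polynomials that
do not contain $x_4$. Now (\ref{reg}) and $\delta=0$ give $p=r=0$. Hence
$\beta\equiv c_2\,dx_0\wedge d(x_0x_2-x_1^2/2)$, which lies in ${\cal J}$. This proves (i).

\subsection{Irreducible components}

Each family is the image of an irreducible variety, whose dimension is counted as follows.
\begin{itemize}
\item ${\cal J}$: the line of $\ell$ and $Q'$ modulo $\langle Q,\ell^2\rangle$ give $4+13$.
\item ${\cal L}$: the space $\langle y\rangle$ and $Y$ give $6+9$.
\item ${\cal N}_{1,2}$: the null line of $n$ and the space $\langle y\rangle\subset n^\perp$
containing it give $5$. The pair $(\ell,Y)$ adds $3+4$ or $1+6$.
\item ${\cal T}$: the orthogonal splitting, $\ell$ and $(a,X)$ give $6+3+2$.
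\item ${\cal E}_{1,2}$: the eigenlines of $Z$ and $(c,g)$ give $8+2$.
\item ${\cal R}_{1,2}$: the element $Z$ and $c_2$ give $8+1$.
\end{itemize}
Except in ${\cal J}$, a general bracket determines these data up to finitely many choices,
through $f$ and $Z$. In ${\cal J}$, a general bracket determines the line of $\ell$ as its
only linear Casimir function. Indeed, a second one $\ell'$ forces
$\beta\equiv\ell''d\ell\,d\ell'$, and for fixed $\ell$ such forms depend on at most $8<13$
parameters. This gives the dimensions.

It remains to show that no closure contains another. Within each of the pairs ${\cal N}_i$,
${\cal E}_i$, ${\cal R}_i$ the dimensions are equal and the general members are different,
so the closures are distinct. Going down the table, each of the following closed conditions
excludes all the families of smaller dimension:
\begin{itemize}
\item $Z=0$ for ${\cal J}$;
\item $f=0$ and $\operatorname{rank}Z\le2$ for ${\cal L}$;
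\item $\operatorname{rank}Z\le2$ for ${\cal N}_i$;
\item a stabilizer in $so(5)$ of dimension at least two for ${\cal T}$.
\end{itemize}
For the last condition, note that the stabilizer commutes with $Z$. In ${\cal E}_i$ it must
also preserve $u\,du\,dv'$, and in ${\cal R}_i$ it does not contain $Z_0^3$. So in these
families it is $\C Z$.

Finally, suppose that a bracket with regular nilpotent field $Z=e_+$ is a limit of members
of ${\cal E}_i$. Their modular fields are conjugate to multiples of $h$, where $h,e_\pm$ is
a principal triple. Kostant's slice through $e_+$ is transversal to the conjugacy classes
and meets each regular class once \cite{Kos}. So we may assume that these fields are
$e_++\varepsilon^2e_-$ with $\varepsilon\to0$.

The space of classes $\beta$ is a sum of modules $V_{2m_k}$ with $m_k\ge1$. In $V_{2m}$ the
vectors annihilated by a nonzero $z\in sl_2$ are the multiples of the Cartan power $z^m$.
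Thus our brackets are $\sum_kb_k(\varepsilon)(e_++\varepsilon^2e_-)^{m_k}$, with convergent
coefficients. Apply the rotation $e_\pm\mapsto\varepsilon^{\pm1}e_\pm$ and divide by
$\varepsilon$. We get members
\[
\textstyle\sum_k\varepsilon^{m_k-1}b_k(\varepsilon)(e_++e_-)^{m_k}
\]
of ${\cal E}_i$ with the fixed modular field $e_++e_-$. For all of them $|\theta|$ has the
same nonzero value. Their limit contains only terms with $m_k=1$, so it changes sign under
the Weyl element that reverses $e_++e_-$. This element acts by $u\leftrightarrow u'$,
$v\leftrightarrow v'$, $w\mapsto w$ and preserves $\theta$. Hence $\theta=0$ in the limit,
which is a contradiction. The theorem is proved.

\section{Quantum kinematics}

Let $Q$ and the bracket be real, and let the rank be four, so that $f\ne0$. In
${\cal N}_{1,2}$ the cubic $f$ determines the null line of $n$, so $Q$ is indefinite. In
${\cal R}_2$ the kernel of $Z^2$ is a real null plane. In ${\cal E}_{1,2}$ the number $k$ is
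real or imaginary. If it were imaginary, complex conjugation would interchange the terms
with $g$ and $g'$, whereas only one of them is present. So $k$ is real, and $u,v$ span a
real null plane. Conversely, real normal forms exist in all the signatures that these
conditions allow. We have proved the following.

\medskip\noindent{\bf Corollary.} {\it The real quadratic Poisson brackets of rank four
belong to ${\cal T}$ on the Euclidean sphere, and to ${\cal T}$, ${\cal N}_1$ or
${\cal N}_2$ on de Sitter space. On anti de Sitter space ${\cal E}_1$, ${\cal E}_2$ and
${\cal R}_2$ occur as well.}

\medskip
In ${\cal T}$ and ${\cal N}_{1,2}$ the data of the normal form can be chosen real, since
they are recovered from $f$ and $Z$. We now quantize these three families exactly.

\paragraph{The families ${\cal N}_{1,2}$.} Put $(z_1,z_2,z_3)=(y_2,y_3,s)/n$. On de Sitter
space these are the comoving coordinates of the flat slicing, and $\ln n$ is the
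cosmological time. We have $Yn\in\C n$, so (\ref{ch1}) gives
\[
\{z_a,z_b\}=c_{ab}^kz_k+\omega_{ab},\qquad \{n,z_a\}=\chi_an
\]
with constant coefficients. The Jacobi identity says that $c$ defines a Lie algebra,
$\omega$ is a cocycle and $\chi$ is a character. The quantum relations are
\begin{equation}\label{qN}
[z_a,z_b]=i\hbar(c_{ab}^kz_k+\omega_{ab}),\qquad [n,z_a]=i\hbar\chi_an .
\end{equation}
Thus, formally, the commutators of the cosmological time with the space coordinates are
constants. The $z_a$ generate a twisted enveloping algebra ${\sf U}$ with a basis of ordered
monomials \cite{S}, and $n$ acts on it by the automorphism $z_a\mapsto z_a+i\hbar\chi_a$.

To recover the ambient space, let ${\sf U}_k$ be the usual filtration and put
${\sf A}=\bigoplus_k{\sf U}_kn^k$. This algebra is generated by $n$ and the $z_an$, and has
an ordered basis. The element $n$ is normal, and ${\sf A}/n{\sf A}$ is commutative. Choose a
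Hermitian lift $\hat q\in{\sf U}_2n^2$ of $q$, and adjoin $t$ by
\[
tx=(n^{-1}xn)\,t-n^{-1}[\hat q,x],\qquad x\in{\sf A}.
\]
The last term lies in ${\sf A}$ and is a twisted derivation. So this is an Ore extension,
and the ordered monomials in five generators form a basis. The element $\hat Q=nt+\hat q$
commutes with ${\sf A}$ by construction. It then commutes with $nt$, and hence with $t$.

For real data, the involution that fixes $n$, $z_a$ and $\hat Q$ preserves the algebra,
because $t^*-t=n^{-1}\hat q-\hat qn^{-1}\in{\sf U}_1n$. The leading bracket is the given
one, since it agrees with it on $n,z_a$ and has the Casimir function $Q$.

\paragraph{The family ${\cal T}$.} We use Jordan's ambiskew extensions \cite{J}. Related
multiparameter algebras appear in \cite{H}. Let ${\sf B}$ be a graded algebra with a central
quadratic element $\hat q$, and let ${\cal D}$ be a degree-preserving derivation with
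${\cal D}\hat q=2\lambda\hat q$. Define ${\sf B}[j,\kappa,{\cal D}]$ by adjoining $\xi,\eta$
with the relations
\begin{equation}\label{qT}
\begin{split}
\xi y&=(\cosh j{\cal D})(y)\,\xi+ij\,(\sinh j{\cal D})(y)\,\eta,\\
\eta y&=(\cosh j{\cal D})(y)\,\eta-ij^{-1}(\sinh j{\cal D})(y)\,\xi,\\
[\xi,\eta]&=-i\kappa j^{-1}\sinh(j\lambda)\,\hat q
\end{split}
\end{equation}
for the generators $y$ of ${\sf B}$. Then the monomials $\xi^a\eta^b$ form a basis over
${\sf B}$, and
\[
\hat Q=\xi^2+j^2\eta^2+\kappa\cosh(j\lambda)\,\hat q
\]
is central.

Indeed, for $j\ne0$ the elements $u=\xi+ij\eta$ and $u'=\xi-ij\eta$ satisfy
\begin{equation}\label{uu}
uy=e^{j{\cal D}}(y)u,\qquad u'y=e^{-j{\cal D}}(y)u',\qquad
[u,u']=-2\kappa\sinh(j\lambda)\hat q .
\end{equation}
This is an iterated Ore extension, because $\hat q$ is central. Moreover
$\hat Q=uu'+\kappa e^{j\lambda}\hat q=u'u+\kappa e^{-j\lambda}\hat q$, which shows that
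$\hat Q$ commutes with $u$ and $u'$. For $j=0$ the algebra is the extension of
${\sf B}[\xi]$ by the derivation $y\mapsto-i{\cal D}(y)\xi$,
$\xi\mapsto i\kappa\lambda\hat q$, and this derivation annihilates $\xi^2+\kappa\hat q$. If
$j^2$ and $\kappa$ are real, $\hat q$ is Hermitian and ${\cal D}$ commutes with the
involution of ${\sf B}$, then the relations allow $\xi$ and $\eta$ to be Hermitian.

Let $E$ now denote the degree derivation, and apply the construction twice:
\begin{equation}\label{three}
{\sf B}=\C[w][j',\kappa',\mu E],\qquad {\sf B}[j,\kappa,\lambda E+\theta X].
\end{equation}
The first step starts from $\hat q=w^2$ and adds generators $\xi',\eta'$. In the second
step, $X$ is the derivation with $Xw=0$, $X\xi'=-j'^2\eta'$ and $X\eta'=\xi'$. Take
$\lambda,\mu,\theta$ proportional to $\hbar$ and compare (\ref{uu}) with (\ref{ch1}). The
leading brackets are the members of ${\cal T}$ with non-null $\ell$, where $\ell$ is
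proportional to $\mu w$ and $Y$ to $\lambda E+\theta X$.

For null $\ell$, take for ${\sf B}$ the algebra constructed from (\ref{qN}) with a single
coordinate $z$. Take for $X$ the derivation with $Xz=1$ that annihilates $n$ and the central
quadric. It preserves ${\sf B}$, since $X$ maps ${\sf U}_2n^2$ into ${\sf U}_1n^2$. Up to
the overall sign of $Q$, all the real members of ${\cal T}$ of rank four are obtained in one
of these two ways.

\paragraph{Contractions.} There are two Cayley--Klein forms of (\ref{three}):
\[
\begin{array}{lll}
\eta\ \mbox{is the time:}& j=j_1,\quad \kappa=j_1^2j_2^2,& j'=\kappa'=1;\\[2pt]
\xi'\ \mbox{is the time:}& j=j_1j_2,\quad \kappa=j_1^2,& j'=j_2,\quad\kappa'=j_2^2 .
\end{array}
\]
The relations (\ref{qT}) are regular at $j_1=0$ and $j_2=0$. So each form gives (anti) de
Sitter, Newton, Minkowski and Galilei kinematics with three real constants
$\lambda,\mu,\theta$.

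In the FRT space the same factor $e^{j\lambda}=e^{j'\mu}$ occurs in both steps. Up to
rescaling of the generators, it is the special case $\theta=0$, $\mu=j_1\lambda$. The two
forms then give the two series of \cite{GK}. The condition $\mu=j_1\lambda$ explains why
only $\kappa$-Minkowski relations survive in their flat limits.

When $\mu$ is independent, the flat limit retains it. For the first form put $j_1=0$ and
$\xi=1$, and write $(t,r_1,r_2,r_3)$ for $(\eta,\xi',\eta',w)$. Then
\begin{gather*}
[t,r_1]=-i(\lambda r_1-\theta r_2),\quad [t,r_2]=-i(\lambda r_2+\theta r_1),\quad
[t,r_3]=-i\lambda r_3,\\
(r_1\pm ir_2)\,r_3=e^{\pm\mu}r_3\,(r_1\pm ir_2),\qquad [r_1,r_2]=-i\sinh\mu\;r_3^2 .
\end{gather*}
For the second form the relations of ${\sf B}$ depend on $j_2$ when $\mu\ne0$. So in this
case, unlike in \cite{GK}, the Minkowski and Galilei kinematics have different commutation
relations.

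\section{Conclusion}

All spheres in quadratic deformations of five-space have been determined in the leading
order. They form nine irreducible families. Three of these have rank two. Of the six
families of rank four, three occur on de Sitter space and one on the Euclidean sphere. The
three de Sitter families have been quantized exactly, and the kinematics of \cite{GK} form a
one-parameter subfamily of the three-parameter algebra (\ref{three}).

The classification concerns the leading bracket, and the possible higher-order corrections
to a given bracket are not classified here. For ${\cal J}$, ${\cal L}$, ${\cal E}_i$ and
${\cal R}_i$ we have used only the existence of a formal quantization. Covariance under a
quantum group has been neither assumed nor asserted. It is an additional physical
requirement, which can now be tested on a complete list.

\begin{thebibliography}{99}
\bibitem{BL} H.~Bacry, J.-M.~L\'evy-Leblond, J. Math. Phys. {\bf 9} (1968) 1605.
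\bibitem{GK} N.A.~Gromov, V.V.~Kuratov, Noncommutative space-time models, arXiv preprint,
July 2005.
\bibitem{FRT} N.Yu.~Reshetikhin, L.A.~Takhtajan, L.D.~Faddeev, Leningrad Math. J. {\bf 1}
(1990) 193.
\bibitem{G10} N.A.~Gromov, Possible quantum kinematics. II. Non-minimal case,
arXiv:1001.3978.
\bibitem{B19} A.~Ballesteros, I.~Gutierrez-Sagredo, F.J.~Herranz, The $\kappa$-(A)dS
noncommutative spacetime, arXiv:1905.12358.
\bibitem{B20} A.~Ballesteros, G.~Gubitosi, I.~Gutierrez-Sagredo, F.J.~Herranz, The
$\kappa$-Newtonian and $\kappa$-Carrollian algebras and their noncommutative spacetimes,
arXiv:2003.03921.
\bibitem{B21} A.~Ballesteros, I.~Gutierrez-Sagredo, F.J.~Herranz, Noncommutative (A)dS and
Minkowski spacetimes from quantum Lorentz subgroups, arXiv:2108.02683.
\bibitem{CDV} A.~Connes, M.~Dubois-Violette, Commun. Math. Phys. {\bf 230} (2002) 539.
\bibitem{Pym} B.~Pym, Quantum deformations of projective three-space, arXiv:1403.6444.
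\bibitem{LPT} F.~Loray, J.V.~Pereira, F.~Touzet, Foliations with trivial canonical bundle on
Fano 3-folds, Math. Nachr. {\bf 286} (2013) 921, arXiv:1112.3871.
\bibitem{MPS} M.~Matviichuk, B.~Pym, T.~Schedler, A local Torelli theorem for log symplectic
manifolds, arXiv:2010.08692.
\bibitem{DH} J.-P.~Dufour, A.~Haraki, C. R. Acad. Sci. Paris, S\'er. I {\bf 312} (1991) 137.
\bibitem{LX} Z.-J.~Liu, P.~Xu, Lett. Math. Phys. {\bf 26} (1992) 33.
\bibitem{K} M.~Kontsevich, Lett. Math. Phys. {\bf 66} (2003) 157.
\bibitem{Kos} B.~Kostant, Amer. J. Math. {\bf 85} (1963) 327.
\bibitem{S} R.~Sridharan, Trans. Amer. Math. Soc. {\bf 100} (1961) 530.
\bibitem{J} D.A.~Jordan, J. Algebra {\bf 156} (1993) 194.
\bibitem{H} K.L.~Horton, The prime and primitive spectra of multiparameter quantum
symplectic and Euclidean spaces, arXiv:math/0111190.
\end{thebibliography}

\end{document}
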